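\documentclass[oneside,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\mm{{\mathfrak m}}
\newcommand\Ann{{\rm Ann}}
\newcommand\Span{{\rm Span}}
\newcommand\sgn{{\rm sgn}}
\newcommand\ad{{\rm ad}}

\begin{document}

\title[Simple cuspidal modules for solenoidal Lie algebras]
{A short proof of the classification of simple cuspidal modules for solenoidal Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show by an elementary argument that every simple cuspidal module for a solenoidal Lie algebra
embeds in a module of tensor fields. This recovers the classification due to Mathieu and Martin--Piard in rank one
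and to Su in higher rank. All ranks are treated at once, by restricting the module to the vector
fields that vanish to a high order at a point.
\end{abstract}

\maketitle

\section{Introduction.}

In \cite{Mat} Mathieu classified the simple Virasoro modules with finite-dimensional weight spaces, using
a reduction to positive characteristic. The cuspidal modules, whose weight multiplicities are bounded,
were also treated by Martin and Piard \cite{MP}.

A solenoidal Lie algebra $W_\mu$ is obtained from the Witt algebra $W_1$ by letting the indices in
$$[e_k, e_m] = (m-k) e_{k+m}$$
range over a subgroup $\Gamma_\mu \cong \Z^n$ of $\C$. For $\alpha, \beta \in \C$ it acts on the module of tensor fields
$T(\alpha,\beta)$ by
$$e_k v_s = (s+\alpha k) v_{s+k}, \quad k \in \Gamma_\mu, \; s \in \beta + \Gamma_\mu .$$
Su \cite{Su} proved that, just as for $n=1$, the simple cuspidal $W_\mu$-modules are:

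$\bullet$ the modules $T(\alpha,\beta)$ with $\alpha \notin \{0,1\}$ or $\beta \notin \Gamma_\mu$,

$\bullet$ the module $\overline{T}(0,0) = T(0,0)/\C v_0$,

$\bullet$ the trivial module $\C$.

Su's proof is a long computation. Billig and Futorny \cite{BF2} found a conceptual one, which is
the closest predecessor of this paper. Starting from Mathieu's theorem, they use a quartic identity in $U(W_\mu)$ from \cite{BF1}
to show that certain quadratic elements, the differentiators, annihilate a given cuspidal module. It follows that the module has a
cuspidal cover on which the algebra $A$ of functions on the torus acts. They then classify the simple cuspidal modules with an action of $A$,
by extending to higher rank the polynomiality theorem of \cite{Jet}.

The proof given here needs none of these results. In particular, it proves the case $n=1$ instead of assuming it. We quote only
the Poincar\'e--Birkhoff--Witt theorem, Lie's theorem, and the density theorem together with Schur's lemma.
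Unlike \cite{BF2}, we say nothing about modules that are not simple.

Let $M$ be a non-trivial simple cuspidal module, and let $L_N \subset W_\mu$ consist of the vector fields vanishing to order
at least $N$ at the identity of the torus. Our proof rests on two observations. The first is that $M$ is reducible over some $L_N$. For this,
any non-zero element of the annihilator of $M$ suffices, and linear algebra provides one. The second is that
every non-zero $L_N$-submodule of $M$ has finite codimension, because modulo such a submodule any vector can be moved to any part of the weight lattice.
Lie's theorem then yields a linear functional on $M$ which is an eigenvector for $L_1$, and such a functional defines an
embedding $M \to T(\alpha,\beta)$.

Several of our tools have appeared before. Standard polynomials in $U(W_1)$ were recently used, for other purposes,
by Pham and Tan \cite{PT} and by Petukhov \cite{Pet}. The operator $E_0$ of Section 3 is implicit in \cite{BF1}, since $M/\ker E_0$
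can be identified with a weight space of the $A$-cover. Formula \eqref{comm} describes one of the polynomial modules of Lu and Zhao \cite{LZ2}, and
our use of density is the usual way of proving that a tensor product is simple (cf.\ \cite{Li}; for tensor products of such Virasoro modules see \cite{TZ, OW}).
The first half of the proof of Lemma \ref{gen} is the familiar argument with generalized highest weight vectors (cf.\ \cite{LZ1}).
Versions of Lemmas \ref{ideal} and \ref{eigen} are known; see \cite{Rao, BF2, PS, Buz}. We prove everything in the form in which we need it.

Section 2 contains the definitions and lists the submodules of $T(\alpha,\beta)$. The two observations above are proved in Sections 3 and 4,
and the classification is derived in Section 5.

\section{Solenoidal Lie algebras and modules of tensor fields}

Let $A = \C[t_1^{\pm 1}, \ldots, t_n^{\pm 1}]$, $n \geq 1$. Fix a vector $\mu \in \C^n$ which is {\it generic}, meaning that the map
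$r \mapsto \mu \cdot r$ is injective on $\Z^n$. The image of this map is denoted by $\Gamma = \Gamma_\mu$. Put
$d_\mu = \sum_i \mu_i t_i \frac{\partial}{\partial t_i}$, and write $f' = d_\mu (f)$ for $f \in A$.

\begin{dfn}
The {\it solenoidal} Lie algebra is $W = W_\mu = A d_\mu$, with the bracket $[f d_\mu, g d_\mu] = (f g' - f' g) d_\mu$.
\end{dfn}

The elements $e_{\mu \cdot r} = t_1^{r_1} \cdots t_n^{r_n} d_\mu$ form a basis of $W$, and $[e_k, e_m] = (m-k) e_{k+m}$.
A non-zero ideal of $W$ is stable under $\ad\, e_0$, so it contains some $e_k$, hence $e_0$, hence all of $W$.
Thus $W$ is simple, and no non-zero element of $W$ acts by zero on a non-trivial module.

\begin{dfn}
A $W$-module $M$ is a {\it weight} module if it is the sum of the eigenspaces $M_\lambda$ of $e_0$. It is {\it cuspidal}
if, in addition, $\sup_\lambda \dim M_\lambda < \infty$.
\end{dfn}

Submodules of a weight module are spanned by weight vectors, and the weights of a simple weight module lie in one coset $\beta + \Gamma$.
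The restricted dual $M^* = \bigoplus_\lambda (M_\lambda)^*$ is a $W$-module with $(x \psi)(v) = - \psi(x v)$.
Taking orthogonal complements of submodules, we see that if $M$ is non-trivial, simple and cuspidal, then so is $M^*$.

\begin{dfn}
For $\alpha, \beta \in \C$, the module of {\it tensor fields} is $T(\alpha,\beta) = \bigoplus_{s \in \beta + \Gamma} \C v_s$, where
$e_k v_s = (s + \alpha k) v_{s+k}$.
\end{dfn}

Note that $T(\alpha,\beta) = T(\alpha, 0)$ when $\beta \in \Gamma$.

\begin{prp}\label{sub}
The only proper non-zero submodules of the modules $T(\alpha,\beta)$ are $\C v_0 \subset T(0,0)$ and
$\Span \{ v_s \,|\, s \neq 0 \} \subset T(1,0)$. The second one is isomorphic to $\overline{T}(0,0) = T(0,0)/\C v_0$.
\end{prp}

\begin{proof}
Both subspaces are clearly submodules. Let $X$ be a proper non-zero submodule of $T(\alpha,\beta)$. If $X = \C v_s$, then
$s + \alpha k = 0$ for all $k \neq 0$, so $\alpha = s = 0$. Otherwise $v_s \in X$ for at least two values of $s$. If $v_m \notin X$, then
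$e_{m-s} v_s = ((1-\alpha) s + \alpha m) v_m$ vanishes for both values, so $\alpha = 1$ and $m = 0$.
The isomorphism is induced by the homomorphism $T(0,0) \to T(1,0)$, $v_s \mapsto s v_s$.
\end{proof}

Let $\mm \subset A$ be the ideal generated by $t_1 - 1, \ldots, t_n - 1$, and set
$$L_N = \mm^N d_\mu, \quad N \geq 1 .$$
By the Leibniz rule $[L_N, L_R] \subset L_{N+R-1}$. Hence $L_1$ is a subalgebra of $W$, and each $L_N$ is an ideal of $L_1$.

For $k = \mu \cdot r \in \Gamma$ put $\|k\| = |r_1| + \ldots + |r_n|$. For $s \in \Gamma$ and an integer $R \geq 0$ let
$$W[s,R] = \Span \{ e_k \,|\, \|k - s\| \leq R \} .$$

\begin{lem}\label{window}
(1) The subspaces $L_N \cap W[a,N]$, $a \in \Gamma$, span $L_N$.

(2) $W = L_N + W[s,N]$ for every $s \in \Gamma$.
\end{lem}

\begin{proof}
The monomials of degree $N$ in $t_1 - 1, \ldots, t_n - 1$ generate the ideal $\mm^N$, which gives (1). The monomials of smaller degree
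span $A/\mm^N$, which gives (2) for $s = 0$. For $s = \mu \cdot r$, multiply by the unit $t_1^{r_1} \cdots t_n^{r_n}$.
\end{proof}

\section{Restriction of a cuspidal module to $L_N$}

The aim of this section is the following result.

\begin{thm}\label{red}
Let $M$ be a non-trivial simple cuspidal $W$-module. Then $M$ has a proper non-zero $L_N$-submodule for some $N$.
\end{thm}

Let $U_r \subset U(W)$ be the span of the products of at most $r$ elements of $W$, with $U_{-1} = 0$. By the Poincar\'e--Birkhoff--Witt theorem,
$U_r / U_{r-1}$ is the space $S^r(W)$ of homogeneous polynomials of degree $r$ in commuting variables $e_k$.
We write $\Ann(M)$ for the annihilator of $M$ in $U(W)$.

\begin{lem}\label{ann}
If $M$ is cuspidal, then $\Ann(M) \neq 0$.
\end{lem}

\begin{proof}
Choose $m$ such that $2m > (\dim M_\lambda)^2$ for all $\lambda$. For $i = 1, \ldots, 2m$ put $k_i = 2^i \mu_1$ and $x_i = e_{-k_i} e_{k_i}$, and let
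$$u = \sum_{\sigma \in S_{2m}} \sgn(\sigma) \, [x_{\sigma(1)}, x_{\sigma(2)}] \cdots [x_{\sigma(2m-1)}, x_{\sigma(2m)}] .$$
This expression is multilinear and alternating in the $x_i$. The $x_i$ preserve each $M_\lambda$, and their restrictions to it are linearly dependent.
Hence $u M = 0$.

To see that $u \neq 0$, note that $[x_i, x_j]$ lies in $U_3$, with image
$$p_{ij} = \sum_{a = \pm k_i} \sum_{b = \pm k_j} (b-a) \, e_{a+b} e_{-a} e_{-b} \in S^3(W) .$$
Give the value $1$ to all variables $e_{-k_i}$ and $e_{k_{2l-1} + k_{2l}}$, and the value $0$ to the others.
By the uniqueness of binary expansions, $p_{ij}$ takes the value $k_j - k_i$ if $\{i,j\} = \{2l-1, 2l\}$ for some $l$, and vanishes otherwise.
So the image of $u$ in $S^{3m}(W)$ takes the value $2^m m! \prod_{l=1}^m (k_{2l} - k_{2l-1}) \neq 0$.
\end{proof}

We shall use the density theorem \cite[Section 4.3]{Jac}, combined with Dixmier's form of Schur's lemma \cite[Section 0.5]{Wal}:
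{\it if $X$ is a simple module of at most countable dimension over a unital associative $\C$-algebra $B$, then any linear operator on $X$ agrees
with some element of $B$ on any given finite subset of $X$.}

\begin{proof}[Proof of Theorem \ref{red}]
The action of $W$ extends to $\widetilde{M} = \prod_\lambda M_\lambda$. For $p \in \C[x]$ consider the operator
$$E(p) = \sum_{k \in \Gamma} p(k) e_k : \; M \to \widetilde{M},$$
and put $E_j = E(x^j)$. Since $[e_a, E(p)] = \sum_k p(k) (k-a) e_{k+a}$, we have
\begin{equation}\label{comm}
e_a E(p) = E(p) e_a + E \big( (x - 2a) \, p(x-a) \big) .
\end{equation}

We first find a non-trivial relation between the operators $E_j$. By Lemma \ref{ann}, there is a least $r$ with $\Ann(M) \cap U_r \neq 0$, and clearly $r \geq 1$.
This intersection is stable under $\ad\, e_0$, so it contains a non-zero weight vector $u$. Then $u$ also annihilates $\widetilde{M}$, and its
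image $\bar{u} \in S^r(W)$ is non-zero.

Write $u$ as a combination of monomials of length at most $r$ in the $e_a$. In the product $u E_0$, move the factors $e_a$ to the right by \eqref{comm}.
Each factor either passes through $E(p)$, or is absorbed by it and raises the degree of $p$ by one. The terms in which nothing is absorbed add up to $E_0 u$. Hence
\begin{equation}\label{expand}
0 = u E_0 - E_0 u = \sum_{j=0}^r E_j u_j, \quad u_j \in U_{r-1} .
\end{equation}
Modulo $U_{r-2}$, the only contributions to $u_j$ come from absorbing exactly one factor of a monomial of length $r$.
As $[e_a, E_0] = E_1 - 2a E_0$, the image of $u_1$ in $S^{r-1}(W)$ is
$$\sum_{a \in \Gamma} \frac{\partial \bar{u}}{\partial e_a} .$$
These partial derivatives have distinct weights and do not all vanish. Thus $u_1 \neq 0$, and by the minimality of $r$ there is $w \in M$ with $u_1 w \neq 0$.
Setting $w_j = u_j w$, we obtain from \eqref{expand}
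\begin{equation}\label{rel}
\sum_{j=0}^r E_j w_j = 0, \quad w_1 \neq 0 .
\end{equation}

Now let $N = r+2$. If $f d_\mu = \sum_a c_a e_a$ lies in $L_N$, then for $0 \leq i < N$ we have $d_\mu^i (f) \in \mm$, that is, $\sum_a c_a a^i = 0$.
For $j \leq r$ the polynomial $(x-2a)(x-a)^j$ has degree less than $N$ in $a$. So \eqref{comm} shows that $L_N$ commutes with $E_0, \ldots, E_r$.

Suppose that $M$ is simple over $L_N$. Choose a linear functional $\xi$ on $M$ with $\xi(w_1) \neq 0$, so that $p = \sum_j \xi(w_j) x^j$ is a non-zero polynomial.
Given $v \in M$, the density theorem provides $z \in U(L_N)$ such that $z w_j = \xi(w_j) v$ for all $j$. Applying $z$ to \eqref{rel}, we get $E(p) v = 0$.
Since $v$ is arbitrary, $e_k M = 0$ whenever $p(k) \neq 0$. Such $k \in \Gamma$ exist, and this contradicts the non-triviality of $M$.
\end{proof}

\section{$L_N$-submodules of a simple cuspidal module}

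Throughout this section $M$ is a non-trivial simple cuspidal $W$-module with weights in $\beta + \Gamma$. We shall prove:

\begin{thm}\label{cofin}
For every $N$, each non-zero $L_N$-submodule of $M$ has finite codimension.
\end{thm}

For $s \in \Gamma$ and an integer $R \geq 0$ consider the finite-dimensional subspace
$$M[s,R] = \bigoplus_{\|k - s\| \leq R} M_{\beta + k} .$$
Clearly $W[a,N] \, M[s,R] \subset M[a+s, R+N]$.

\begin{lem}\label{gen}
Let $V = M[0,1]$. Then $M = V + WV$.
\end{lem}

\begin{proof}
Otherwise there is a non-zero $\psi_0 \in (M_{\beta+k})^* \subset M^*$, with $\|k\| \geq 2$, which vanishes on $WV$.
For $\|p - k\| \leq 1$ the functional $e_p \psi_0$ is supported on $M_{\beta + k - p} \subset V$, and is therefore zero. Thus the subalgebra
$S = \{ x \in W \,|\, x \psi_0 = 0 \}$ contains $W[k,1]$.

We claim that $W[jk, j-2] \subset S$ for all $j \geq 2$. For $j = 2$ this follows from $[e_{k - \mu_1}, e_{k + \mu_1}] = 2 \mu_1 e_{2k}$.
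For the step from $j$ to $j+1$, write a given basis element of $W[(j+1)k, j-1]$ as $e_{p+q}$, with $\|p - k\| \leq 1$ and $\|q - jk\| \leq j-2$.
Since $\|jk - k\| > j-1$, we have $p \neq q$. So $e_{p+q}$ is a multiple of $[e_p, e_q] \in S$.

Consider the set of all $\psi \in M^*$ such that, for each $R$, we have $W[jk,R] \psi = 0$ for all sufficiently large $j$. It contains $\psi_0$, and it is a
submodule because $[e_a, W[jk,R]] \subset W[jk, R + \|a\|]$. Hence it is all of $M^*$. By Lemma \ref{window}(2), it follows that $W \psi = L_N \psi$ for all $\psi \in M^*$ and all $N$.
So every $L_N$-submodule of $M^*$ is a $W$-submodule, which contradicts Theorem \ref{red} applied to $M^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cofin}]
Let $P$ be a non-zero $L_N$-submodule of $M$. Define
$$Q_R = \bigcap_{s \in \Gamma} \big( P + M[s,R] \big), \qquad Q = \bigcup_{R \geq 0} Q_R .$$
The $Q_R$ form an increasing chain of subspaces containing $P$. Let $v \in Q$, and take $R$ so large that $v \in Q_R \cap M[0,R]$. We claim that
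\begin{equation}\label{move}
W v \subset Q_{R+N} .
\end{equation}
Fix $s \in \Gamma$. For every $a \in \Gamma$ we have $v \in P + M[s-a, R]$, and therefore
$$\big( L_N \cap W[a,N] \big) v \subset P + M[s, R+N] .$$
Also $W[s,N] v \subset M[s,R+N]$, because $v \in M[0,R]$. By Lemma \ref{window}, these inclusions give $Wv \subset P + M[s,R+N]$, which proves \eqref{move}.

Thus $Q$ is a non-zero $W$-submodule, so $Q = M$. Applying \eqref{move} to a basis of $V$, we find $R$ such that $V + WV \subset Q_R$.
By Lemma \ref{gen}, $M = P + M[0,R]$.
\end{proof}

\section{Embedding into a module of tensor fields}

We need two facts about finite-dimensional representations of the algebras $L_N$.

\begin{lem}\label{ideal}
Every ideal $S$ of finite codimension in $L_N$ contains $L_R$ for some $R$.
\end{lem}

\begin{proof}
Consider the ideal $J = \{ f \in A \,|\, A f d_\mu \subset S \}$ of $A$. It is enough to show that $J$ contains a power of $t_i - 1$ for each $i$.

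Since $S$ has finite codimension in $W$, it contains two linearly independent elements $x, y \in \C[t_i] d_\mu$. Their bracket, a Wronskian, is a non-zero element of $\C[t_i] d_\mu$.
For all $h \in A$ we have $hx, hy \in L_N$, so
$$2h [x,y] = [hx, y] + [x, hy] \in S .$$
Hence the ideal $J \cap \C[t_i^{\pm 1}]$ of $\C[t_i^{\pm 1}]$ is non-zero. Let $f$ be its generator. For all $g \in \mm^N$,
$$g f' d_\mu = [g d_\mu, f d_\mu] + g' f d_\mu \in S .$$
Thus $\mm^N f' \subset J$, and so $f$ divides $(t_i - 1)^N f'$. Comparing orders of vanishing, we see that $f$ has no roots in $\C \setminus \{0,1\}$.
Up to a unit, $f$ is a power of $t_i - 1$.
\end{proof}

\begin{lem}\label{eigen}
Let $Y$ be a non-zero finite-dimensional $L_1$-module. Then there exist $\alpha \in \C$ and a non-zero linear functional $\phi$ on $Y$ such that
$$\phi \big( (e_k - e_0) y \big) = \alpha k \, \phi(y), \quad k \in \Gamma, \; y \in Y .$$
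\end{lem}

\begin{proof}
By Lemma \ref{ideal}, $Y$ is a module for $L_1 / L_R$ for some $R \geq 2$. The ideal $L_2 / L_R$ is nilpotent. For $f, g \in \mm$ we have
$$f g' - f' g \equiv g'(\mathbf{1}) f - f'(\mathbf{1}) g \pmod{\mm^2}, \quad \text{where } \mathbf{1} = (1, \ldots, 1),$$
so the condition $f'(\mathbf{1}) = 0$ defines an abelian ideal of codimension one in $L_1 / L_2$. Hence $L_1 / L_R$ is solvable.
By Lie's theorem, $L_1$ has a common eigenvector $\phi$ in the dual space of $Y$.

Put $D_k = e_k - e_0 \in L_1$ and write $\phi \circ D_k = c(k) \phi$, so that $c(0) = 0$. From $[D_a, D_b] = (b-a) D_{a+b} + a D_a - b D_b$ we get
\begin{equation}\label{char}
(b-a) \, c(a+b) = b \, c(b) - a \, c(a) .
\end{equation}
Taking $b = -a$ shows that $c$ is odd. Replacing $(a,b)$ with $(-a, a+b)$ then gives
$$(a+b) \, c(a+b) = (2a+b) \, c(b) + a \, c(a) .$$
Subtracting \eqref{char}, we see that $c(a+b) = c(a) + c(b)$. Now \eqref{char} reads $b \, c(a) = a \, c(b)$, so $c(k) = \alpha k$ for some $\alpha \in \C$.
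\end{proof}

The classification follows.

\begin{thm}\label{main}
Let $\mu \in \C^n$ be generic. Up to isomorphism, the simple cuspidal $W_\mu$-modules are:

$\bullet$ the modules $T(\alpha,\beta)$ with $\alpha \notin \{0,1\}$ or $\beta \notin \Gamma_\mu$,

$\bullet$ the module $\overline{T}(0,0) = T(0,0)/\C v_0$,

$\bullet$ the trivial module $\C$.
\end{thm}

\begin{proof}
By Proposition \ref{sub}, this is the list of the simple submodules of the modules $T(\alpha,\beta)$.
It remains to embed a non-trivial simple cuspidal module $M$, with weights in $\beta + \Gamma$, into some $T(\alpha,\beta)$.

By Theorem \ref{red}, $M$ has a proper non-zero $L_N$-submodule $P$ for some $N$, and $M/P$ is finite-dimensional by Theorem \ref{cofin}.
Applying Lemma \ref{ideal} to the kernel of the action of $L_N$ on $M/P$, we get $L_R M \subset P$ for some $R$.
The subspace $L_R M$ is non-zero because $M$ is non-trivial, and it is an $L_1$-submodule because $L_R$ is an ideal of $L_1$.
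By Theorem \ref{cofin} again, $M / L_R M$ is a non-zero finite-dimensional $L_1$-module.

Lemma \ref{eigen} now gives $\alpha \in \C$ and a non-zero linear functional $\phi$ on $M$ such that
$$\phi(e_k v) = (s + \alpha k) \, \phi(v), \quad k \in \Gamma, \; v \in M_s .$$
This says that the linear map $M \to T(\alpha,\beta)$ sending $v \in M_s$ to $\phi(v) v_s$ is a homomorphism of $W$-modules.
It is non-zero and $M$ is simple, so it is injective.
\end{proof}

\begin{rem}
The uniform bound on the multiplicities was used only in Lemma \ref{ann}, applied to $M$ and to $M^*$. The antipode of $U(W)$ maps $\Ann(M)$ into $\Ann(M^*)$.
Hence every simple weight $W_\mu$-module with finite-dimensional weight spaces and a non-zero annihilator in $U(W_\mu)$ appears in the list of Theorem \ref{main}.
\end{rem}

\end{document}
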